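\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\Alf}{\operatorname{Alpha}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\title{Relative localized persistent homology in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The alpha complex is a small exact model of a growing union of
  balls. To study such a union near a point \(q\), one takes its
  homology relative to the part outside a ball around \(q\) and varies
  both radii. Kerber and S\"ols gave a finite simplicial model of this
  relative localized bifiltration for planar point clouds. We give one
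  for \(n\) points in any fixed dimension \(d\). It has
  \(O(n^{\lceil d/2\rceil})\) simplices, which is optimal. The
  construction extends to all Boolean combinations of unions of balls,
  with a separate radius for each union. For a single center we also
  show that the homology in all degrees other than \(d\) can be read
  from the Delaunay complex itself, while in degree \(d\) it is an
  interval module.
\end{abstract}

{\small\textbf{\textit{Keywords---}} multiparameter persistence,
  local homology, alpha complex, union of balls}

\section{Introduction}\label{sec:intro}

Persistent local homology describes the shape of a point cloud near a
chosen point. It depends on two radii, the scale \(s\) at which the
points are thickened and the radius \(r\) of the neighborhood, and
neither is usually known in advance. Two-parameter persistence treats
both at once, provided that the spaces involved can be replaced by a
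bifiltered simplicial complex of manageable size.

Bendich, Cohen-Steiner, Edelsbrunner, Harer and Morozov \cite{BCEHM}
introduced persistent local homology to study samples of stratified
spaces. They compute the persistence in \(s\) for fixed \(r\) from
modified alpha complexes, and follow the resulting diagram as \(r\)
changes. Bendich, Wang and Mukherjee \cite{BWM} compare the local
homology at different centers, and Skraba and Wang \cite{SW}
approximate the two one-parameter versions by Vietoris--Rips
complexes. Von Rohrscheidt and Rieck \cite{RR} detect singularities
from samples of a three-parameter variant in which the neighborhood is
an annulus. Kerber and S\"ols \cite{KS} posed the problem of finding an
exact finite simplicial model of the whole bifiltration. They solved it
in every dimension for the absolute version, where the union of balls
is intersected with a ball. For the relative version, which is the one
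that gives local homology, they solved it in the plane.

The difficulty in the relative version is that a ball is removed. What
remains of a Voronoi cell is no longer convex, so the nerve theorem
does not apply, and the remedy in \cite{KS} is a subdivision of planar
Voronoi cells. The complexes for several point sets in
\cite{BB,RB,CDES} model unions and their inclusions, but not set
differences. We know of no exact model of the relative bifiltration in
dimension three or higher.

This paper makes three contributions.
\begin{enumerate}
\item We compute the relative localized persistence module on the
  Delaunay complex, in any dimension and without subdividing it.
\item We construct a nerve that models the bifiltered pair itself up
  to homotopy. Each non-convex piece is replaced by a union of
  orthogonal balls, which has a convex cover coming from a fixed
  family of polyhedra.
\item We apply this nerve to any Boolean combination of unions of
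  balls with independent radii. This includes localization at several
  centers and the annuli of \cite{RR}.
\end{enumerate}

Write \(U_s(X)\) for the union of the closed balls of radius \(s\)
around the points of \(X\), and \(U^\circ_r(Y)\) for the union of the
open balls of radius \(r\) around the points of \(Y\). The remaining
terms in the following statement are defined in \cref{sec:localized}.

\begin{theorem}\label{thm:main}
  Fix \(d\ge1\), and let \(X,Y\subseteq\R^d\) be finite and non-empty
  with \(|X|+|Y|=n\).
  \begin{enumerate}
  \item[(a)] The bifiltered pair
    \((U_s(X),\,U_s(X)\setminus U^\circ_r(Y))_{s,r\ge0}\) has a
    simplicial model of size \(O(n^{\lceil (d+1)/2\rceil})\), and of
    size \(O(n^{\lceil d/2\rceil})\) if \(Y\) is a single point. All
    active regions are semialgebraic of bounded complexity. The first
    bound is worst-case optimal for odd \(d\), and the second for all
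    \(d\).
  \item[(b)] Let \(Y=\{q\}\) and \(r>0\), and let \(X\) be in general
    position with \(\nu\) Delaunay simplices. In degrees \(i\ne d\),
    the persistence module of the pair is that of a bifiltered pair of
    subcomplexes of \(\Del(X)\). In the coordinates \((s^2,r^2)\), the
    entry curves of all simplices together consist of \(O(\nu)\) arcs
    of lines and parabolas, and they can be found from \(\Del(X)\) in
    time \(O(\nu\log\nu)\). In degree \(d\), the module is the interval
    module supported where \(U^\circ_r(q)\subseteq U_s(X)\).
  \end{enumerate}
\end{theorem}

The constants in (a) are large, and we have not tried to reduce them.
The pair in (b) is the one suited to computation. For even \(d\) and
many centers, a factor \(n\) remains between our upper and lower
bounds.

\Cref{sec:localized} defines localized persistent homology and its
models, and \cref{sec:nerves} collects the topological tools. In
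\cref{sec:alpha} we treat a single center on the Delaunay complex.
\Cref{sec:orthogonal} introduces the orthogonal nerve and proves that
it is a model. In \cref{sec:implementation} we build this nerve for
Boolean combinations of unions of balls, bound its size and compute the
entry curves.

\section{Localized Persistent Homology}\label{sec:localized}

Let \(T\) be a poset. A \emph{\(T\)-filtration} is a family of spaces
\((M_t)_{t\in T}\) with \(M_t\subseteq M_{t'}\) for \(t\le t'\). Two
\(T\)-filtrations are \emph{equivalent} if they are joined by a finite
zigzag of natural transformations whose components are homotopy
equivalences. Kerber and S\"ols phrase equivalence with a single map.
We allow zigzags, as is usual for functorial nerve theorems
\cite{BKRR}. A filtration of pairs is regarded as a filtration over
\(T\times\{0<1\}\). By the five lemma, equivalent filtrations of pairs
have isomorphic relative persistence modules. Homology has coefficients
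in a field \(\K\).

A \emph{model} of \(M\) is an equivalent filtration \((N_t)\) by
subcomplexes of a finite simplicial complex. Its \emph{size} is the
number of simplices in \(\bigcup_tN_t\). The \emph{active region} of a
simplex \(\sigma\) is \(\{t\mid\sigma\in N_t\}\). With two real
parameters, the boundary of this region is the \emph{entry curve} of
\(\sigma\). A semialgebraic set has \emph{bounded complexity} if the
number and degrees of its defining polynomials are bounded
independently of the point sets.

Order pairs of radii by \((s,r)\le(s',r')\) if \(s\le s'\) and
\(r\ge r'\). Then \((U_s(X),U_s(X)\setminus U^\circ_r(Y))\) is a
filtration of pairs. For \(Y=\{q\}\) it is the \emph{relative localized
  bifiltration} of \cite{KS}.

For a non-empty \(\sigma\subseteq X\), let \(V_\sigma\) be the convex
polyhedron of points that have every element of \(\sigma\) as a nearest
point in \(X\). The \emph{Delaunay complex} \(\Del(X)\) consists of the
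\(\sigma\) with \(V_\sigma\ne\emptyset\), and the \emph{alpha complex}
\(\Alf_s(X)\) of those with \(V_\sigma\cap U_s(X)\ne\emptyset\). We say
that \(X\) is in \emph{general position} if for every point of
\(\R^d\), its nearest points in \(X\) are affinely independent. This
assumption is used only for the entry curves in \cref{thm:main}(b).

\section{Nerves and Homotopy Colimits}\label{sec:nerves}

The results in this section are known. Pairs of compact semialgebraic
sets can be triangulated \cite{BPR}. In particular excision applies to
closed semialgebraic subsets of such sets. Smale's Vietoris theorem
\cite{Smale}, combined with Whitehead's theorem, then takes the
following form. Contractible spaces are understood to be non-empty.

\begin{lemma}\label{lem:fiber}
  A continuous semialgebraic map between compact semialgebraic sets is
  a homotopy equivalence if all its fibers are contractible.
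\end{lemma}

This gives the version of the functorial nerve theorem \cite{BKRR} that
we need.

\begin{lemma}\label{lem:nerve}
  For \(v\) in a finite set, let \((E_v(t))_{t\in T}\) be a filtration
  by compact semialgebraic subsets of a fixed Euclidean space. Suppose
  that every intersection \(E_\sigma(t)=\bigcap_{v\in\sigma}E_v(t)\) is
  empty or contractible. Then the nerves
  \(N_t=\{\sigma\mid E_\sigma(t)\ne\emptyset\}\) form a model of
  \(\bigcup_vE_v(t)\).
\end{lemma}
\begin{proof}
  Consider \(\bigcup_{\sigma\in N_t}|\sigma|\times E_\sigma(t)\). Its
  projections to \(|N_t|\) and to \(\bigcup_vE_v(t)\) are natural in
  \(t\). The fiber of the first over an interior point of \(|\sigma|\)
  is \(E_\sigma(t)\). The fiber of the second over \(y\) is the full
  simplex on \(\{v\mid y\in E_v(t)\}\). Now apply \cref{lem:fiber}.
\end{proof}

Let \(P\) be a finite poset, and write \(|P_{\ge a}|\) for the order
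complex of the elements above or equal to \(a\). It is a cone with apex
\(a\). If \((D_a)_{a\in P}\) is a \(P\)-filtration by compact subsets
of \(\R^d\), its homotopy colimit is the space
\[
  \hocolim D=\bigcup_{a\in P}|P_{\ge a}|\times D_a\subseteq|P|\times\R^d .
\]
We use the homotopy lemma for these spaces \cite{WZZ}.

\begin{lemma}\label{lem:hocolim}
  Let \(D\) and \(D'\) be \(P\)-filtrations by compact semialgebraic
  sets with \(D_a\subseteq D'_a\) for all \(a\). If each of these
  inclusions is a homotopy equivalence, then so is
  \(\hocolim D\subseteq\hocolim D'\).
\end{lemma}

\section{The Localized Alpha Pair}\label{sec:alpha}

In this section we write \(U_s=U_s(X)\) and remove a single open ball
\(B\) of positive radius. Its center may vary, so the parameters are
pairs \((s,B)\), ordered by \((s,B)\le(s',B')\) if \(s\le s'\) and
\(B\supseteq B'\). If \(B\) has center \(q\) and radius \(r\), put
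\[
  \pi_B(x)=|x-q|^2-r^2,\qquad \pi_s(x)=d(x,X)^2-s^2,\qquad
  W_{s,B}=\{x\mid\pi_s(x)\le\min(0,\pi_B(x))\}.
\]
Then \(U_s\setminus B\subseteq W_{s,B}\subseteq U_s\). Define
\[
  L_{s,B}=\{\sigma\in\Del(X)\mid V_\sigma\cap W_{s,B}\ne\emptyset\}
  \subseteq\Alf_s(X).
\]
For a fixed ball, the idea of enlarging \(U_s\setminus B\) up to the
power cell of \(B\), and the retraction in \cref{lem:retract}, are due
to Bendich et al.\ \cite{BCEHM}. We need in addition that the
enlargement is monotone in \(B\), and we have to account for the
parameters at which the retraction does not exist.

\begin{lemma}\label{lem:monotone}
  The pairs \((U_s,W_{s,B})\) form a filtration, and
  \((\Alf_s(X),L_{s,B})\) is a model of it.
\end{lemma}
\begin{proof}
  The function \(\pi_s\) decreases with \(s\). Let \(B'\subseteq B\)
  and \(x\in B'\), and choose a line through \(x\). The number
  \(-\pi_{B'}(x)\) is the product of the lengths of the two parts into
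  which \(x\) divides the chord of \(B'\) on this line. The same holds
  for \(B\), whose two parts are at least as long. Hence
  \(\pi_B(x)\le\pi_{B'}(x)\). For \(x\notin B'\) we have
  \(\min(0,\pi_{B'}(x))=0\). So \(\min(0,\pi_B)\le\min(0,\pi_{B'})\)
  everywhere, which proves monotonicity.

  For \(p\in X\), the set \(V_{\{p\}}\cap W_{s,B}\) is cut out of
  \(V_{\{p\}}\) by \(|x-p|^2\le s^2\) and by the affine inequality
  \(|x-p|^2-s^2\le\pi_B(x)\). It is therefore convex, as is
  \(V_{\{p\}}\cap U_s\), and \cref{lem:nerve} applies.
\end{proof}

\begin{lemma}\label{lem:retract}
  Either \(W_{s,B}\) deformation retracts onto \(U_s\setminus B\), or
  \(B\subseteq U_s=W_{s,B}\).
\end{lemma}
\begin{proof}
  Let \(\Pi=\{x\in B\mid\pi_B(x)<\pi_s(x)\}\). This set is convex,
  because it is cut out of \(B\) by one strict affine inequality for
  each point of \(X\). On \(B\setminus U_s\) we have
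  \(\pi_B<0<\pi_s\), so \(B\setminus U_s\subseteq\Pi\). Directly from
  the definitions,
  \[
    W_{s,B}=(U_s\setminus B)\cup(B\setminus\Pi).
  \]
  If \(\Pi\) is empty, we are in the second case. Otherwise choose
  \(c\in\Pi\). For \(x\in B\setminus\Pi\), follow the ray from \(c\)
  through \(x\) from the point \(x\) until it reaches \(\partial B\).
  By convexity this segment avoids \(\Pi\), so it lies in the closed
  set \(W_{s,B}\). Move every such \(x\) along its segment and fix all
  points outside \(B\). This is continuous because \(c\notin W_{s,B}\),
  and it is the required deformation retraction.
\end{proof}

\begin{theorem}\label{thm:alpha}
  For \(i\ne d\) there are isomorphisms
  \(H_i(U_s,U_s\setminus B)\cong H_i(\Alf_s(X),L_{s,B})\) that are
  natural in \((s,B)\). The space \(H_d(U_s,U_s\setminus B)\) is \(\K\)
  if \(B\subseteq U_s\) and zero otherwise, and all structure maps
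  between non-zero terms are isomorphisms.
\end{theorem}
\begin{proof}
  Inclusion induces natural maps
  \(H_i(U_s,U_s\setminus B)\to H_i(U_s,W_{s,B})\). In the first case of
  \cref{lem:retract} they are isomorphisms. In the second case the
  target is zero, and by excision the source is
  \(H_i(\overline B,\partial B)\), which is zero for \(i\ne d\).
  Together with \cref{lem:monotone}, this proves the first statement.

  For the second, consider the natural map
  \(H_d(U_s,U_s\setminus B)\to H_d(\R^d,\R^d\setminus B)\). Its target
  is the constant module \(\K\). By excision it is the map
  \(H_d(G,\partial B)\to H_d(\overline B,\partial B)\), where
  \(G=(U_s\cap\overline B)\cup\partial B\). This map is injective,
  since \(H_{d+1}(\overline B,G)=0\) for dimension reasons. If
  \(B\subseteq U_s\), then \(G=\overline B\) and it is an isomorphism.
  If some \(x\in B\) is not in \(U_s\), then it factors through
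  \(H_d(\overline B\setminus\{x\},\partial B)=0\).
\end{proof}

Subcomplexes of \(\Del(X)\) cannot model the pair up to homotopy. For
\(X=\{q\}\) and \(s>r\), the space \(U_s\setminus B\) has the homotopy
type of a \((d-1)\)-sphere, while \(\Del(X)\) is a point. The argument
above also uses that only one ball is removed. The construction in the
next section has neither limitation.

\section{The Orthogonal Nerve}\label{sec:orthogonal}

Write the points of \(\R^{d+1}\) as \(y=(x,z)\) with \(x\in\R^d\) and
\(z\in\R\). After lifting \(\R^d\) to the paraboloid \(z=|x|^2\), both
a ball and the complement of a ball are cut out by a half-space. For a
convex polytope \(Z\subseteq\R^{d+1}\), possibly empty or of lower
dimension, let
\begin{align*}
  M(Z)&=\{x\in\R^d\mid(x,|x|^2)\in Z\},\\
  O(Z)&=\{w\in\R^d\mid |w-x|^2\le|x|^2-z\text{ for some }(x,z)\in Z\}.
\end{align*}
Both are compact and semialgebraic, both increase with \(Z\), and
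\(M(Z)\subseteq O(Z)\). We call \(Z\) \emph{admissible} if it contains
a point with \(z\ge|x|^2\).

The set \(O(Z)\) is a union of balls. The ball belonging to \((x,z)\)
is orthogonal to every sphere whose lifted hyperplane passes through
\((x,z)\). The exchange of a complement of balls for orthogonal balls
comes from Edelsbrunner's work \cite{E95,E99}, and the use of the
relation \(R\) below is a continuous form of Dowker's duality
\cite{Dowker}.

\begin{lemma}\label{lem:orthogonal}
  If \(Z\) is not admissible, then \(M(Z)\) is empty. If \(Z\) is
  admissible, then the inclusion \(M(Z)\subseteq O(Z)\) is a homotopy
  equivalence.
\end{lemma}
\begin{proof}
  The first statement is clear, so let \(Z\) be admissible. Put
  \[
    Z^-=\{(x,z)\in Z\mid z\le|x|^2\},\qquad
    R=\{((x,z),w)\in Z\times\R^d\mid|w-x|^2\le|x|^2-z\}.
  \]
  The inclusion is the composite \(M(Z)\to Z^-\to R\to O(Z)\) of the
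  maps \(x\mapsto(x,|x|^2)\), \((x,z)\mapsto((x,z),x)\) and
  \((y,w)\mapsto w\). We show that each is a homotopy equivalence.

  The second map is a section of the projection \(R\to Z^-\), whose
  fibers are balls or points. The fiber of the third map over \(w\) is
  the intersection of \(Z\) with the half-space
  \(|w|^2\le2\langle w,x\rangle-z\), so it is convex. Thus
  \cref{lem:fiber} settles these two maps.

  For the first map, suppose that \(Z\) contains a point \(c\) strictly
  above the paraboloid. Given \(y\in Z^-\), the function \(|x|^2-z\) is
  convex on the line segment from \(c\) to \(y\). It is negative at
  \(c\) and non-negative at \(y\). Hence it has exactly one zero
  \(y'\) on the segment, and it is non-negative between \(y'\) and
  \(y\). The map \(y\mapsto y'\) has a compact graph, so it is
  continuous. Moving \(y\) along the segment to \(y'\) is a deformation
  retraction of \(Z^-\) onto the lift of \(M(Z)\).

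  If there is no such \(c\), then \(Z^-=Z\), and the lift of \(M(Z)\)
  equals \(Z\cap\{z\ge|x|^2\}\). Both sets are convex and non-empty.
\end{proof}

The advantage of \(O(Z)\) is that it can be cut into convex pieces in a
way that does not change when the facets of \(Z\) are translated.

\begin{lemma}\label{lem:cover}
  Let \(A\) be a matrix with \(m\) rows and \(d+1\) columns. There is a
  cover \(\mathcal C(A)\) of \(\R^d\) by at most \(2^{2^m}\) closed
  convex polyhedra with the following property. For every
  \(b\in\R^m\) such that \(Z=\{y\mid Ay\le b\}\) is bounded, and every
  \(C\in\mathcal C(A)\), the set \(O(Z)\cap C\) is convex.
\end{lemma}
\begin{proof}
  For \(w\in\R^d\) put \(\widehat w=(2w,-1)\). For a set \(I\) of rows
  of \(A\), let \(C_I\) be the closed convex polyhedron of all \(w\)
  such that \(\widehat w\) is a non-negative combination of the rows in
  \(I\). Let \(C(w)\) be the intersection of all \(C_I\) that contain
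  \(w\), or \(\R^d\) if there are none. The sets \(C(w)\) form the
  cover \(\mathcal C(A)\), and there are at most \(2^{2^m}\) of them.

  We may assume that \(Z\ne\emptyset\). Expanding the definition gives
  \[
    O(Z)=\{w'\mid|w'|^2\le\max_{y\in Z}\langle\widehat{w'},y\rangle\}.
  \]
  Fix \(w\). Let \(y^*\) maximize \(\langle\widehat w,\cdot\rangle\) on
  \(Z\), and let \(I\) be the set of rows whose inequalities are tight
  at \(y^*\). By Farkas' lemma \(w\in C_I\), so \(C(w)\subseteq C_I\).
  Every non-negative combination of the rows in \(I\) is maximized on
  \(Z\) at \(y^*\). Therefore
  \[
    O(Z)\cap C(w)=\{w'\in C(w)\mid|w'|^2\le\langle\widehat{w'},y^*\rangle\},
  \]
  and this set is convex.
\end{proof}

We now glue these local descriptions. A \emph{polytope system of width
  \(m\)} over a poset \(T\) consists of a finite poset \(P\) and convex
polytopes
\[
  Z_a(t)=\{y\in\R^{d+1}\mid A_ay\le b_a(t)\},\qquad a\in P,\ t\in T,
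\]
subject to three conditions.
\begin{enumerate}
\item[(P1)] The matrix \(A_a\) does not depend on \(t\) and has at most
  \(m\) rows, and the entries of \(b_a(t)\) are non-decreasing in
  \(t\).
\item[(P2)] If \(a,a'\in P\) have a common lower bound, then they have
  a greatest one \(a\wedge a'\), and
  \(Z_a(t)\cap Z_{a'}(t)=Z_{a\wedge a'}(t)\). Otherwise
  \(Z_a(t)\cap Z_{a'}(t)=\emptyset\).
\item[(P3)] For every \(a\in P\) there are at most \(m\) elements
  \(a'\le a\).
\end{enumerate}
In particular \(Z_a(t)\) increases with both \(a\) and \(t\). The
system defines the filtration
\[
  M_t=\bigcup_{a\in P}M(Z_a(t)).
\]
Its \emph{orthogonal nerve} \((N_t)\) has as possible vertices the
pairs \((a,C)\) with \(a\in P\) and \(C\in\mathcal C(A_a)\). A set
\(\{(a_0,C_0),\dots,(a_j,C_j)\}\) is a simplex of \(N_t\) if
\begin{enumerate}
\item[(N1)] the elements \(a_0,\dots,a_j\) have a common upper bound in
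  \(P\),
\item[(N2)] the polytopes \(Z_{a_0}(t),\dots,Z_{a_j}(t)\) are
  admissible, and
\item[(N3)] the sets \(O(Z_{a_i}(t))\cap C_i\) for \(0\le i\le j\) have
  a common point.
\end{enumerate}

\begin{theorem}\label{thm:nerve}
  The orthogonal nerve is a model of \((M_t)\). Its size is at most
  \(c_m\) times the number of elements of \(P\), where \(c_m\) depends
  only on \(m\).
\end{theorem}
\begin{proof}
  Let \(D_a(t)=M(Z_a(t))\). Let \(D'_a(t)=O(Z_a(t))\) if \(Z_a(t)\) is
  admissible, and \(D'_a(t)=\emptyset\) otherwise. Both families
  increase with \(a\) and \(t\), and \(D_a(t)\subseteq D'_a(t)\).
  Projection and inclusion give maps
  \[
    M_t\longleftarrow\hocolim D(t)\longrightarrow\hocolim D'(t)
  \]
  that are natural in \(t\). The right one is a homotopy equivalence by
  \cref{lem:orthogonal,lem:hocolim}. For \(x\in M_t\), condition (P2)
  shows that there is a least element \(a\) with \(x\in D_a(t)\). The
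  fiber of the left map over \(x\) is then the cone \(|P_{\ge a}|\), so
  this map is a homotopy equivalence by \cref{lem:fiber}.

  Cover \(\hocolim D'(t)\) by the sets
  \[
    E_{(a,C)}(t)=|P_{\ge a}|\times(D'_a(t)\cap C).
  \]
  They increase with \(t\), because \(C\) does not depend on \(t\), and
  their nerve is \(N_t\). A non-empty intersection of them is a product
  of two factors. The second factor is convex by \cref{lem:cover}. The
  first is the order complex of the common upper bounds of some
  \(a_0,\dots,a_j\). By (P2) these upper bounds are closed under
  \(\wedge\), so they have a least element and the order complex is a
  cone. \Cref{lem:nerve} now shows that \((N_t)\) is a model.

  By (N1), every simplex is a subset of \(\{(a',C)\mid a'\le a\}\) for
  some \(a\in P\). By (P3) and \cref{lem:cover}, this set has at most
  \(m\,2^{2^m}\) elements. This gives the bound on the size.
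\end{proof}

\section{Implementation of the Models}\label{sec:implementation}

Fix \(d\) and \(k\). Let \(X_1,\dots,X_k\subseteq\R^d\) be finite and
non-empty with \(\sum_i|X_i|=n\). Let \(1\le\kappa\le k\) be such that
\(X_i\) is a single point for \(i>\kappa\). We first overlay the
Voronoi diagrams of these sets. To count the cells we realize the
overlay by one polyhedron in a higher dimension. This is the Cayley
trick, which was used for two Voronoi diagrams by Blaser and Brun
\cite{BB} and for several in \cite{CDES,BCDES}.

\begin{lemma}\label{lem:overlay}
  There is a family \(\mathcal T\) of
  \(O(n^{\lceil(d+\kappa-1)/2\rceil})\) non-empty convex polyhedra that
  covers \(\R^d\) and is closed under non-empty intersections. Each
  \(F\in\mathcal T\) is defined by at most \(2(d+1)\) linear
  inequalities, contains at most \(2^{d+1}\) members of \(\mathcal T\),
  and lies in a Voronoi cell of every \(X_i\).
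\end{lemma}
\begin{proof}
  For \((x,\lambda)\in\R^d\times[0,\infty)\) put
  \[
    \varphi_i(x,\lambda)=\max_{p\in X_i}\,(2\langle p,x\rangle-\lambda|p|^2).
  \]
  The domains of linearity of \(\varphi_i\) meet the hyperplane
  \(\lambda=1\) in the Voronoi cells of \(X_i\). Let \(\mathcal F\) be
  the common refinement of the fan of coordinate orthants in
  \(\R^d\times[0,\infty)\) and the fans given by the domains of
  linearity of \(\varphi_1,\dots,\varphi_\kappa\). Its cones are
  pointed. Choose a vector in the relative interior of each non-zero
  cone. The vectors chosen for a chain of cones span a simplicial cone,
  and these simplicial cones form the barycentric subdivision of
  \(\mathcal F\). Let \(\mathcal T\) consist of their non-empty
  intersections with the hyperplane \(\lambda=1\). It has all the
  stated properties, except that we still have to count the chains in
  \(\mathcal F\).

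  Every chain lies in one of the \(2^d\) orthants. Fix an orthant
  \(Q\), and consider
  \[
    \widetilde Q=\{(x,\lambda,z_1,\dots,z_\kappa)\mid(x,\lambda)\in Q,\
    z_i\ge\varphi_i(x,\lambda)\text{ for }i\le\kappa\}.
  \]
  This is a pointed cone with at most \(n+d+1\) facets, so it is the
  cone over a polytope of dimension \(e=d+\kappa\). The graph of
  \((\varphi_1,\dots,\varphi_\kappa)\) over a cone of \(\mathcal F\) in
  \(Q\) is a face of \(\widetilde Q\). Hence distinct chains in \(Q\)
  give distinct chains of faces of this polytope, and so of its polar,
  which has at most \(n+d+1\) vertices.

  Triangulate the boundary of the polar without new vertices. For a
  chain of non-empty proper faces, we can choose from the bottom up a
  chain of simplices, one of full dimension in each face. The simplices
  determine the faces. By the upper bound theorem for spheres
  \cite{Stanley}, the triangulation has \(O(n^{\lfloor e/2\rfloor})\)
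  simplices, and hence \(O(n^{\lfloor e/2\rfloor})\) chains of
  simplices. Finally \(\lfloor e/2\rfloor=\lceil(d+\kappa-1)/2\rceil\).
\end{proof}

Choose signs \(\varepsilon_1,\dots,\varepsilon_k\in\{1,-1\}\). The
condition \(\varepsilon_i\,d(x,X_i)^2\le t_i\) describes a growing
union of balls if \(\varepsilon_i=1\), and the complement of a
shrinking union of open balls if \(\varepsilon_i=-1\). Any combination
of these \(k\) conditions by ``and'' and ``or'' can be written in
disjunctive normal form, with a family \(\mathcal J\) of subsets of
\(\{1,\dots,k\}\) as clauses. We may assume that \(\mathcal J\) is
closed under unions. To keep the spaces compact we add a window of
variable size. For \(t=(t_0,\dots,t_k)\in[0,\infty)\times\R^k\), let
\[
  M_t=\{x\in[-t_0,t_0]^d\mid\text{there is }J\in\mathcal J\text{ with }
  \varepsilon_i\,d(x,X_i)^2\le t_i\text{ for all }i\in J\}.
\]

\begin{theorem}\label{thm:boolean}
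  The filtration \((M_t)\) has a model of size
  \(O(n^{\lceil(d+\kappa-1)/2\rceil})\) whose active regions are
  semialgebraic of bounded complexity.
\end{theorem}
\begin{proof}
  The function \(\ell_i(x)=|x|^2-d(x,X_i)^2=\varphi_i(x,1)\) is affine
  on each \(F\in\mathcal T\). Let \(P=\mathcal T\times\mathcal J\),
  with \((F,J)\le(F',J')\) if \(F\subseteq F'\) and \(J\supseteq J'\).
  Put
  \[
    Z_{(F,J)}(t)=\{(x,z)\mid x\in F\cap[-t_0,t_0]^d,\ 0\le z\le d\,t_0^2,\
    \varepsilon_i(z-\ell_i(x))\le t_i\text{ for }i\in J\}.
  \]
  This polytope is given by at most \(4d+4+k\) linear inequalities, and
  \(t\) enters only their right-hand sides, monotonically. This is
  (P1). Two elements \((F,J)\) and \((F',J')\) have a common lower
  bound exactly when \(F\cap F'\ne\emptyset\). Their greatest lower
  bound is then \((F\cap F',J\cup J')\), and (P2) follows. At most
  \(2^{d+1+k}\) elements lie below a given one, which is (P3). So we
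  have a polytope system whose width depends only on \(d\) and \(k\).

  For \(x\) in the window and \(z=|x|^2\), the inequalities
  \(0\le z\le d\,t_0^2\) hold and \(z-\ell_i(x)=d(x,X_i)^2\). Hence the
  filtration of the system is \((M_t)\), and \cref{thm:nerve} and
  \cref{lem:overlay} give a model of the stated size. For a given
  simplex, (N2) and (N3) are existential formulas with a bounded number
  of variables and of polynomials, all of degree at most two.
  Quantifier elimination \cite{BPR} gives the claim about active
  regions.
\end{proof}

For example, take \(X_1=X\) and \(X_2=X_3=\{q\}\), with signs
\((1,1,-1)\) and \(\mathcal J=\{\{1,2,3\}\}\). This gives a model of
size \(O(n^{\lceil d/2\rceil})\) for the three-parameter filtration
obtained by intersecting \(U_s(X)\) with an annulus around \(q\).

We turn to the entry curves of the localized alpha pair. The method
follows the minimizing paths that Kerber and S\"ols \cite{KS} use in
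the absolute case. Here the path is the projection of a ray that points
away from the center.

\begin{proposition}\label{prop:curves}
  Let \(X\) be in general position with \(\nu\) Delaunay simplices, and
  let \(B\) range over the open balls with a fixed center \(q\) and
  radius \(r>0\). In the coordinates \((s^2,r^2)\), the entry curves of
  \((\Alf_s(X),L_{s,B})\) consist of \(O(\nu)\) arcs of lines and
  parabolas in total. They can be computed from \(\Del(X)\) with
  \(O(\nu\log\nu)\) arithmetic operations and comparisons.
\end{proposition}
\begin{proof}
  Fix \(\sigma\in\Del(X)\) and \(p\in\sigma\). Put \(g(x)=|x-p|^2\) and
  \(h(x)=|x-p|^2-|x-q|^2\). Then \(\sigma\in L_{s,B}\) if and only if
  \(s^2\ge f(r^2)\), where
  \[
    f(\rho)=\min_{x\in V_\sigma}\max\{g(x),\,h(x)+\rho\}.
  \]
  For \(\mu\ge0\) let \(p_\mu=p+\mu(p-q)\), and let \(\gamma(\mu)\) be
  the point of \(V_\sigma\) nearest to \(p_\mu\). Since
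  \(g(x)+\mu h(x)\) differs from \(|x-p_\mu|^2\) by a constant,
  \(\gamma(\mu)\) minimizes \(g+\mu h\) on \(V_\sigma\). In particular
  \(\sigma\) enters \(\Alf_s(X)\) at \(s^2=g(\gamma(0))\).

  We first compute the continuous path \(\gamma\). For a Delaunay
  simplex \(\tau\supseteq\sigma\), let \(\gamma_\tau(\mu)\) be the
  orthogonal projection of \(p_\mu\) to the flat of points equidistant
  from all vertices of \(\tau\). By general position we can write
  uniquely
  \[
    p_\mu-\gamma_\tau(\mu)=\sum_{u\in\tau\setminus\{p\}}c_u(\mu)\,(u-p),
  \]
  and \(\gamma_\tau\) and the \(c_u\) are affine in \(\mu\). Let
  \(I_\tau\) be the interval of all \(\mu\ge0\) with
  \(\gamma_\tau(\mu)\in V_\tau\) and \(c_u(\mu)\ge0\) for
  \(u\in\tau\setminus\sigma\). These are the optimality conditions for
  the nearest point of \(V_\sigma\). So \(\gamma=\gamma_\tau\) on
  \(I_\tau\), and every \(\mu\) lies in \(I_\tau\) when \(\tau\) is the
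  set of points of \(X\) nearest to \(\gamma(\mu)\). Thus \(\gamma\) is
  piecewise affine, with \(O(1)\) pieces per simplex
  \(\tau\supseteq\sigma\).

  Next we determine \(f(\rho)\). By the intermediate value theorem, one
  of three cases occurs.
  \begin{enumerate}
  \item If \(\rho<|\gamma(0)-q|^2\), then \(h+\rho<g\) at the minimizer
    \(\gamma(0)\) of \(g\). So \(f(\rho)=g(\gamma(0))\).
  \item If \(\rho=|\gamma(\mu)-q|^2\) for some \(\mu\), then
    \(h+\rho=g\) at \(\gamma(\mu)\). For every \(x\in V_\sigma\),
    \[
      \max\{g(x),h(x)+\rho\}\ge\frac{g(x)+\mu(h(x)+\rho)}{1+\mu}
      \ge g(\gamma(\mu)).
    \]
    So \(f(\rho)=|\gamma(\mu)-p|^2\).
  \item If \(\rho>|\gamma(\mu)-q|^2\) for all \(\mu\), then \(\gamma\)
    is bounded, so it has a constant value \(x_\infty\) on its last
    piece. This point minimizes \(g/\mu+h\) for all large \(\mu\), and
    hence it minimizes \(h\). Since \(h+\rho>g\) at \(x_\infty\), we
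    get \(f(\rho)=h(x_\infty)+\rho\).
  \end{enumerate}
  The entry curve therefore consists of at most two straight pieces and
  the image of \(\mu\mapsto(|\gamma(\mu)-p|^2,|\gamma(\mu)-q|^2)\). On
  each affine piece of \(\gamma\), both coordinates are polynomials in
  \(\mu\) of degree at most two, so the image lies on a line or a
  parabola.

  There are at most \(2^{d+1}\nu\) pairs \(\sigma\subseteq\tau\), which
  bounds the number of arcs. Within its flat, \(V_\tau\) is defined by
  one inequality for each Delaunay simplex \(\tau\cup\{u\}\) with
  \(u\notin\tau\). Hence all intervals \(I_\tau\), for all \(\sigma\)
  together, are found with \(O(\nu)\) operations. Sorting their
  endpoints takes \(O(\nu\log\nu)\) comparisons.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
  Part (b) is \cref{thm:alpha} for concentric balls together with
  \cref{prop:curves}.

  For (a), apply \cref{thm:boolean} with \(X_1=X\), \(X_2=Y\), signs
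  \((1,-1)\) and \(\mathcal J=\{\{1,2\}\}\). We may take \(\kappa=2\)
  in general, and \(\kappa=1\) if \(Y\) is a single point. The map
  \[
    t(s,r)=\bigl(s+\max_{p\in X}|p|,\ s^2,\ -r^2\bigr)
  \]
  is monotone, and the window contains \(U_s(X)\). Hence
  \(M_{t(s,r)}=U_s(X)\setminus U^\circ_r(Y)\), and in particular
  \(M_{t(s,0)}=U_s(X)\). So \((N_{t(s,0)},N_{t(s,r)})\) is a model of
  the pair with the stated size and active regions.

  It remains to prove optimality. Edelsbrunner and Pach \cite{EP}
  construct sets \(X\) of \(n-1\) points in \(\R^d\) and radii \(s\)
  with \(\dim H_{d-1}(U_s(X))=\Omega(n^{\lceil d/2\rceil})\). Let \(Y\)
  be any single point, and take \(r\) so large that
  \(U_s(X)\subseteq U^\circ_r(Y)\). The relative homology at \((s,r)\)
  is then the homology of \(U_s(X)\), so every model has
  \(\Omega(n^{\lceil d/2\rceil})\) simplices. For odd \(d\) we have
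  \(\lceil d/2\rceil=\lceil(d+1)/2\rceil\), so this matches both upper
  bounds.
\end{proof}

\end{document}
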